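\documentclass[aps,nofootinbib,twocolumn,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stretched-Exponential Periods of Neural Activity on Complex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $N$ McCulloch-Pitts neurons with random synapses on Watts-Strogatz and Barab\'asi-Albert networks, where simulations suggested mean periods growing as $\sqrt N$ and as $N$. For every positive rewiring probability, and for the scale-free network, we prove that the period of the neural activity exceeds $\exp(N^c)$ with probability at least $1-\exp(-N^c)$, for some $c>0$ and all large $N$. The long periods come from rare trees of $O(\ln N)$ neurons that act as binary counters. We also prove that regular and weakly rewired rings are not chaotic: perturbations stay localized, and the period is typically at most $\exp(N^{1-\delta})$ with $\delta>0$.
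\end{abstract}

\maketitle

Nervous systems produce rhythms although their wiring is largely irregular. A simple setting in which to ask how is a network of threshold neurons \cite{MP} with random excitatory and inhibitory synapses. Two standard choices for the wiring are the small world of Watts and Strogatz (WS) \cite{WS} and the scale-free network of Barab\'asi and Albert (BA) \cite{BA}. A finite deterministic network always ends in a cycle, so the question is how the length of that cycle depends on size and topology.

Paula, Ara\'ujo, Andrade, Herrmann and Gallas \cite{Paula} simulated this system with a method that detects periods below 512 steps. They reported a mean period proportional to $\sqrt N$ on WS networks and to $N$ on BA networks, a largest size beyond which no network is periodic, and chaos on the regular ring.

Related ensembles have been studied by other means. An annealed approximation gives exponentially long cycles in fully connected asymmetric networks \cite{BP}, and simulations of directed threshold networks indicate power-law growth in the frozen phase \cite{RB}. Just and Ahn \cite{JA} proved that a refractory neuron model on directed random graphs has superpolynomial periods when the mean degree is tuned to $1-N^{-\beta}$, $0<\beta<1/4$. Closest to our setting, Hwang {\it et al.} \cite{Hwang} considered sparse graphs with Gaussian couplings in both directions. They identified a two-site motif that forces cycle lengths to be multiples of four, and left open whether further motifs matter. Very long cycles are also known in networks designed for the purpose \cite{Musc,Kumar}. We know of no earlier rigorous growth law for the model of Ref.~\cite{Paula}.

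Here we show that the logarithm of the period, and not the period itself, grows like a power of $N$. Three ingredients are borrowed. The global period is a common multiple of local ones \cite{AB,JA}, a periodic schedule can steer signals through an undirected threshold network \cite{GMST,RT}, and frozen blocks cut a one-dimensional random automaton into pieces \cite{DDF}. The main new step is a counter modulo any $q$, built on a {\it tree} of $O(\ln q)$ neurons with all weights $\pm1$. It is small enough to occur by chance for every $q$ up to a power of $N$.

We use the model of Ref.~\cite{Paula}. Neuron $i$ has a state $x_i\in\{0,1\}$, and all neurons are updated in parallel by
\begin{equation}\label{model}
x_i(t+1)=\Theta\Big(\sum_{j\sim i}S_{ij}\,x_j(t)\Big).
\end{equation}
The sum runs over the neighbors of $i$, and $\Theta(z)$ is 1 for $z\ge0$ and 0 otherwise. The signs $S_{ij}=\pm1$ and the initial states are independent and uniformly distributed. We take each link to act in both directions, with $S_{ij}$ independent of $S_{ji}$. (Symmetric signs would allow only periods one and two \cite{GO}.) The neural activity is
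\begin{equation}
A(t)=\frac1N\sum_{i=1}^N x_i(t).
\end{equation}
We denote by $T$ its least period after the transient, so that $T\le2^N$. Probabilities refer to the network, the signs and the initial state together.

The WS network is obtained as follows:
\begin{enumerate}
\item On a ring of $N$ sites, each site $i$ starts $m=2$ links, which end at $i+1$ and $i+2$.
\item Each link independently, with probability $p$, has its far end moved to a uniformly random site. We then call it a shortcut.
\end{enumerate}

The BA network grows from a fixed seed with at least one link. Each new site starts $m\ge2$ links. Each of these independently picks a uniformly random link end that was present before the site arrived, and attaches to the site carrying that end. This is attachment in proportion to degree. In both networks, Eq.~(\ref{model}) ignores self-links and counts repeated links once.

Our main result covers the cases $p=0.9$ and $m=3$ for which the power laws were reported.

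\medskip\noindent{\bf Theorem 1.} {\it Fix a WS model with $0<p\le1$, or a BA model with $m\ge2$. There is a constant $c>0$ with the following properties.

(a) With probability tending to one as $N\to\infty$, the period $T$ is divisible by every positive integer up to $N^c$.

(b) For all large $N$,}
\begin{equation}\label{main}
{\rm Prob}\big[\,T\le \exp(N^c)\,\big]\le \exp(-N^c).
\end{equation}

Hence $\ln\ln T$ is of order $\ln N$ with probability tending to one, and both the mean and the median period outgrow every power of $N$. The theorem also bounds the fraction $\phi_L$ of networks with $T\le L$. For large $N$ and any $1\le L\le\exp(N^c)$,
\begin{equation}
e^{-CN}\le\phi_L\le\exp(-N^c),
\end{equation}
where $C$ is a constant. The lower bound holds because $T=1$ when all signs are positive. Short periods thus become very rare, but there is no size at which they cease.

Our second result concerns the regular ring and its neighborhood. Let $L_s$ be the least common multiple of $1,2,\dots,2^s$.

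\medskip\noindent{\bf Theorem 2.} {\it There are constants $C,\gamma,\delta>0$ such that the following holds for WS networks with $0\le p\le10^{-3}$ and even $N\ge10$, and for all integers $s\ge1$.

(a) If the initial state of a given neuron is flipped, the probability that more than $s$ neurons are ever affected is at most $Ce^{-\gamma s}$.

(b) The expected fraction of neurons with $x_i(t+L_s)\ne x_i(t)$ for some $t\ge2^s+2$ is at most $Ce^{-\gamma s}$.

(c) With probability tending to one, $T\le\exp(N^{1-\delta})$.}
\medskip

For $0<p\le10^{-3}$ the period therefore lies between two stretched exponentials, although the dynamics is ordered.

To prove Theorem 1 we first build the counter, then find many copies of it in the network, and finally show that their signals do not cancel in $A(t)$.

For the construction it is convenient to allow biases, which will be removed later. A {\it signed tree} is a finite tree with a sign in each direction of each link and an integer bias $h_v$ at each vertex. It evolves by Eq.~(\ref{model}) with $h_v$ added to the sum. We call a periodic binary sequence $y(t)$, $t\in\mathbb Z$, {\it realizable} if it is the signal of some vertex on a periodic orbit of some signed tree. Time shifts of realizable sequences are realizable.

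The first difficulty is that every link feeds back. The next lemma gives signals that are immune to this.

\medskip\noindent{\bf Lemma 1.} {\it Every realizable $y$ has an emitter: a rooted signed tree with a periodic orbit on which the root has signal $y$, and which is unchanged when the root receives one additional, arbitrary binary input with sign $+$. Any Boolean function of finitely many realizable sequences is realizable.}

\smallskip\noindent{\it Proof.} Take two copies of a tree in which a vertex has signal $y(t+1)$, and call these vertices $v_1,v_2$. Join both to a new root of bias $-2$, with sign $+$ in both directions. Given an additional input $u(t)\in\{0,1\}$, the state of the root at time $t+1$ is
\[
\Theta\big(-2+2y(t+1)+u(t)\big)=y(t+1).
\]
To cancel the effect of the root on $v_i$, attach to $v_i$ a leaf of bias $-1$ that receives $v_i$ with sign $+$. This leaf also has signal $y(t)$. Let it act on $v_i$ with sign $-$. The two new inputs to $v_i$ cancel, so both copies keep their orbits.

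Now join a new vertex of bias 0 to emitters of $y_1,\dots,y_r$, receiving each with sign $-$. Its signal is ${\rm NOR}(y_1,\dots,y_r)$, delayed by one step. Shifts are harmless, and NOR generates all Boolean functions. $\square$
\medskip

Emitters let us impose a schedule. Let $v$ have degree $d$ and bias $h_v\le0$, and let $z$ be realizable. Attach to $v$ a further $d+1$ neighbors, each an emitter of $z(t+1)$ acting on $v$ with sign $-$. Then $x_v(t)=0$ whenever $z(t)=1$, and we say that $v$ is {\it blocked}. At other times $v$ follows its original rule.

With blocking, a tree can run a program. Take a tree whose vertices are alternately {\it hubs} and {\it registers}, each register holding one bit. In one {\it round}, each hub either idles or selects some adjacent registers as inputs and one adjacent register as target. No register may be the target of two hubs. Each target is then overwritten with the NOR of the corresponding inputs.

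To implement a round, insert a vertex, called a port, in the middle of each link, and attach a leaf, called a store, to each register. Hubs have bias 0 and incoming signs $-$, so they compute NOR. All other vertices have bias $-1$ and incoming signs $+$, so they compute OR. At a time $t$ divisible by four, the registers hold their bits and all other vertices are 0. In the next four steps we block every vertex except the following.
\begin{itemize}
\item Time $t+1$: all stores, and the ports joining each working hub to its inputs. Each copies its register.
\item Time $t+2$: the working hubs, and all registers that are not targets. The hubs compute the NOR of their inputs. The registers recover their own bits, since each of their neighbors holds either that bit or 0.
\item Time $t+3$: all stores, and the port joining each working hub to its target. The stores copy their registers. The port copies the hub, since the target is 0.
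\item Time $t+4$: all registers. A target copies its one unblocked port, since its store is 0. Any other register copies its store, since its ports are all 0.
\end{itemize}
This executes the round and restores the starting form. A program of $P/4$ rounds, repeated forever, needs only blocking sequences of period $P$. These can be produced by the construction itself.

\medskip\noindent{\bf Lemma 2.} {\it If $P$ is a power of two, every binary sequence of period $P$ is realizable.}

\smallskip\noindent{\it Proof.} By Lemma 1 it suffices to find realizable sequences whose values at time $t$ determine $t$ modulo $P$. Take two linked vertices, one copying its neighbor (sign $+$, bias $-1$) and the other negating its neighbor (sign $-$, bias 0). They have an orbit with signal $1,1,0,0,\dots$. Two consecutive values of it determine $t$ modulo 4, which settles $P\le4$.

Suppose the claim holds for some $P\ge4$. Use one hub and one register, with a program of $P/4$ rounds in which one round negates the register and the others idle. The resulting orbit is periodic, and the register's signal obeys $y(t+P)=1-y(t)$ whenever $4$ divides $t$. So $t$ modulo $P$, together with $y(t),\dots,y(t-3)$, determines $t$ modulo $2P$. $\square$
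\medskip

We can now build the counter. For an eventually periodic function $f$ define
\[
\hat f(\omega)=\lim_{\tau\to\infty}\frac1\tau\sum_{t<\tau}f(t)\,e^{-2\pi i\omega t}.
\]
If $f$ has period $\ell$, then $\hat f(\omega)=0$ unless $\omega\ell$ is an integer. The orientation in the next lemma plays no role in the dynamics. It records which site will start each link.

\medskip\noindent{\bf Lemma 3.} {\it For $m\ge2$ there are constants $K,\Lambda,P$ and $\Delta>m$ such that, for each $n\ge2$, there is an oriented tree $F_n$ with $k\le Kn$ vertices, degrees at most $\Delta$, and the following properties.

(i) Some leaves are marked as boundary vertices. Every other vertex, called inner, has exactly $m$ outgoing arcs. No directed path has more than $\Lambda$ arcs.

(ii) Let a network obeying Eq.~(\ref{model}) contain a copy of $F_n$ whose inner vertices have no other neighbors. For each $2\le q\le2^n$ there are two distinct settings, ``on'' and ``off'', of the initial states and all incoming signs of the vertices of the copy. Switching from off to on changes the signals of only two inner vertices. It adds to $NA(t)$ a function $g_q(t)$ that does not depend on the rest of the network. This function eventually has period $2nPq$, and}
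\begin{equation}\label{freq}
\hat g_q(\omega_q)\ne0,\qquad \omega_q=\frac1{2nPq}.
\end{equation}

\noindent{\it Proof.} Consider a row of cells $0,\dots,n-1$. Cell $i$ holds the digit $b_i$ of a number $b=\sum_i b_i2^i$, the corresponding digit $a_i$ of $q-1$, and marks saying whether it is the first or last cell. A head with a direction and a flag $f\in\{0,1\}$ sits in one cell. One move of the head at cell $i$ is as follows.
\begin{itemize}
\item Facing right, it replaces $(b_i,f)$ by $(b_i\oplus f,\ f(1-b_i))$, where $\oplus$ is addition modulo 2. It then steps right or, in the last cell, turns around.
\item Facing left, it replaces $b_i$ by $a_i$ if $f=1$. It then steps left or, in the first cell, turns around and sets $f=1$.
\end{itemize}
Start with $b=0$ and the head in cell 0, facing right, with $f=1$. The rightward sweep subtracts one from $b$ modulo $2^n$, and ends with $f=1$ exactly when $b$ was 0. A round trip of $2n$ moves therefore sends $b$ to $b-1$ if $b>0$, and to $q-1$ if $b=0$. The event ``the head is in the last cell, facing left, with $f=1$'' occurs exactly once every $2nq$ moves.

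The state of a cell has a bounded number of bits. Its next state is a fixed Boolean function of the states of itself and its neighbors, and the end cells ignore the missing neighbor. Represent each cell by a hub with a fixed number of private registers. Place one shared register between consecutive hubs, and a dummy one at each end of the row. A bit is copied by two NOR operations through a private scratch register.

All hubs run the same program. For each state bit in turn, a hub copies the bit to the shared register on its right, and then copies the shared register on its left to a private one. It repeats this in the opposite direction. It then evaluates the rule by NOR operations and stores the new state. Finally it writes the indicator of the above event to a private output register, which is written at no other time. Two hubs never have the same target in a round.

The length of this program is independent of $n$ and $q$. Pad it with idle rounds so that it takes $P$ steps, with $P$ a power of two. Lemmas 1 and 2 supply the blocking sequences. There are at most $2^P$ of them, so the emitters have bounded size and biases. The number $q$ enters only through the initial state.

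Let $y(t)$ be the signal of the output register $o$ of the last hub. Eventually $y$ has period $2nPq$, and in each period its support is nonempty and lies within $P$ consecutive times. The phases $e^{-2\pi i\omega_qt}$ at those times lie in an arc shorter than $\pi/2$. Hence $\hat y(\omega_q)\ne0$.

Attach to $o$ two leaves, called readers. Each has bias $-1$, receives $o$ with sign $+$, and starts at 0, so each has signal $y(t-1)$ for $t\ge1$. One acts on $o$ with sign $+$ and the other with sign $-$. They have no net effect as long as their signals agree.

All vertices constructed so far are the inner vertices. To remove the biases, attach $|h_v|+2m$ boundary leaves to each inner vertex $v$. Let $|h_v|$ of them act on $v$ with the sign of $h_v$, another $m$ with sign $+$, and the last $m$ with sign $-$. Give each boundary vertex initial state 1 and only positive incoming signs, including those from outside the tree. It then stays at 1 forever and supplies the required constant input.

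This defines the on setting. The off setting differs only in that both readers start at 1 and have only positive incoming signs, so they stay at 1. Their effects on $o$ cancel in both settings, and their other neighbors are constant. No other signal changes, and $g_q(t)=2y(t-1)-2$ for $t\ge1$. This proves (ii).

The tree consists of a spine, running through the shared registers, hubs and the ports between them, with trees of bounded size hanging from it. So it has $O(n)$ vertices and bounded degrees. Orient the links of the spine in alternating directions, and the other links between inner vertices toward the spine. Each inner vertex now has at most $2\le m$ outgoing arcs. Orient enough of its links to boundary leaves outward to make exactly $m$, and the rest inward. A directed path uses at most one link of the spine, so its length is bounded. $\square$
\medskip

Next we find these trees in the random networks. Call a copy of $F_n$ {\it clean} if its inner vertices have no other neighbors and each of its vertices has at most $\Delta$ neighbors.

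\medskip\noindent{\bf Lemma 4.} {\it For each model in Theorem 1 there is a constant $C_1$ such that the following holds for large $N$ and $2\le n\le\ln N$. Put $\mu=Ne^{-C_1n}$. Except with probability $\exp[-\mu^2/(8mN)]$, the network contains at least $\mu/2$ disjoint clean copies of $F_n$.}

\smallskip\noindent{\it Proof.} The network is determined by at most $mN$ independent choices, one per link. A WS link chooses its far site. A BA link chooses an earlier link end, where ends are labeled by their link and by ``starting'' or ``far''.

Number the outgoing arcs at each vertex of $F_n$ by distinct elements of $\{1,\dots,m\}$. A {\it placement} is an injective map from $F_n$ to the sites. It assigns to each arc $u\to w$ a definite link started at the image of $u$, which we call an arc link.

For WS we allow all placements, of which there are at least $(N/2)^k$. For BA we divide the sites born after time $N/2$ into consecutive, nearly equal windows numbered $0,\dots,\Lambda$. A vertex must be placed in the window whose number is the length of the longest directed path starting from it. Arcs then point to older sites, and there are at least $[N/(4\Lambda+4)]^k$ placements.

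Associate a set $Z$ with each placement. For WS it is the set of placed sites. For BA it consists of the starting ends of all links started at placed sites, and the far ends of the arc links. Call the placement {\it good} if two conditions hold:
\begin{enumerate}
\item The link of each arc $u\to w$ chooses the image of $w$ (WS), or the starting end of the first link of that image (BA).
\item No other link chooses an element of $Z$.
\end{enumerate}
In a good BA placement, induction on time shows that $Z$ is the set of all link ends at placed sites. So in both models the only links touching a good placement are the arc links and the remaining links started by boundary vertices, which lead outside. A good placement is therefore a clean copy.

For WS, an arc link makes its required choice with probability at least $p/N$. At most $2k$ other links originally end in $Z$, and each avoids $Z$ with probability at least $p/2$. Each remaining link avoids $Z$ with probability at least $1-k/N$. A placement is thus good with probability at least
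\[
(p/N)^{k-1}(p/2)^{2k}(1-k/N)^{2N}.
\]
For BA, only links born after time $N/2$ can choose an element of $Z$. Each of them chooses among at least $mN/2$ and at most $3mN$ ends, and $|Z|\le2mk$. The probability is thus at least
\[
(3mN)^{-(k-1)}(1-4k/N)^{mN}.
\]
In both cases the number $X$ of good placements has mean at least $Ne^{-C'k}$ for a constant $C'$.

Let $Y$ be the largest number of disjoint good placements. A site lies in at most $k\Delta^{k}$ good placements: choose the vertex of $F_n$ placed there, and extend along the tree. Greedy selection gives $Y\ge X/(k^2\Delta^k)$, so $\langle Y\rangle\ge\mu$ for a suitable $C_1$.

Changing the choice of one link spoils at most two members of a disjoint family: the one in which it is an arc link, and the one whose set $Z$ contains the new choice. So $Y$ changes by at most 2. McDiarmid's inequality \cite{McD} states that a function of $r$ independent variables, which changes by at most $a$ when one variable is changed, falls $\lambda$ or more below its mean with probability at most $\exp[-2\lambda^2/(ra^2)]$. Take $r=mN$, $a=2$ and $\lambda=\mu/2$. $\square$

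\medskip\noindent{\it Proof of Theorem 1.} Put $n=\lfloor\varepsilon\log_2N\rfloor$ and $Q=2^n$. Choose $0<\varepsilon\le1/10$ so small that
\[
e^{-C_1n}\ge N^{-1/10},\qquad 2^{-(\Delta+1)Kn}\ge N^{-1/10}.
\]
By Lemma 4, except with probability $\exp[-N^{4/5}/(8m)]$ there are at least $N^{9/10}/2$ disjoint clean copies of $F_n$. Fix such a graph. Since $Q\le N^{1/10}$, we can allot $\lfloor N^{4/5}\rfloor$ copies to each integer $q$ with $Q/2<q\le Q$.

Now draw the signs and initial states. Call a copy {\it armed} if it happens to be in the on or the off setting for its $q$. The two settings prescribe the same set of at most $(\Delta+1)Kn$ fair bits. They are therefore equally likely, and each has probability at least $N^{-1/10}$. Different copies involve disjoint sets of bits. By the Chernoff bound, except with probability $\exp(-\sqrt N)$, every $q$ has a number $M_q\ge\sqrt N$ of armed copies.

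Condition on which copies are armed, and on all bits outside the armed copies. Let $B_q$ be the number of armed copies for $q$ that are on. The $B_q$ are independent binomial variables with parameters $M_q$ and $1/2$. Lemma 3 gives the exact identity
\begin{equation}
NA(t)=G(t)+\sum_qB_q\,g_q(t),
\end{equation}
where $G$ is the total activity with all armed copies off. The function $G$ is eventually periodic and is fixed by the conditioning.

If $q'\ne q$ both lie in $(Q/2,Q]$, then $q$ does not divide $q'$, so $\hat g_{q'}(\omega_q)=0$. Hence
\begin{equation}
N\hat A(\omega_q)=\hat G(\omega_q)+B_q\,\hat g_q(\omega_q).
\end{equation}
By Eq.~(\ref{freq}), this vanishes for at most one value of $B_q$. Call $q$ {\it missing} if it vanishes. No value of $B_q$ has probability above $M_q^{-1/2}$. So the different $q$ are missing independently, each with probability at most $N^{-1/4}$. If $q$ is not missing, then $\omega_qT$ is an integer, and $q$ divides $T$.

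The probability that some $q$ is missing is at most $QN^{-1/4}$, which tends to zero. Every positive integer up to $Q$ has a multiple in $(Q/2,Q]$, and $Q\ge N^\varepsilon/2$. This proves (a) for any $c<\varepsilon$.

By the prime number theorem, the number $R$ of primes in $(Q/2,Q]$ is at least a positive constant times $Q/\ln Q$. The probability that at least half of them are missing is at most
\[
2^RN^{-R/8}\le e^{-c_1Q}
\]
for some $c_1>0$ and large $N$. Otherwise $T\ge(Q/2)^{R/2}\ge e^{c_2Q}$ for some $c_2>0$. Adding the exceptional probabilities proves (b) for any $c<\varepsilon$. $\square$
\medskip

We turn to the weakly rewired ring, which breaks into small independent pieces.

\medskip\noindent{\it Proof of Theorem 2.} Group the sites into blocks of two consecutive sites. Links that are not shortcuts stay within a block or join adjacent blocks. The {\it ring signs} of site $i$ are the four $S_{ij}$ with $j=i\pm1,i\pm2$, drawn whether or not these links survive.

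Give a block the label $W=1$ if one of its sites has four positive ring signs and the other site has either
\begin{itemize}
\item four negative ring signs, or
\item at most one negative ring sign, which is not on the input from the first site.
\end{itemize}
Otherwise put $W=0$. Of the 256 sign patterns, $5+5-1=9$ have $W=1$.

A {\it barrier} is a block with $W=1$ in which no shortcut starts or ends. The first site of a barrier is 1 for all $t\ge1$. For all $t\ge2$, the second site is then 0 in the first case and 1 in the second, whatever the other neurons do. Delete all barriers, and call the remaining connected components {\it clusters}. From time 2 on, each cluster evolves autonomously.

Fix a site $v$. We explore blocks using a queue with weights. Initially the queue holds the block of $v$ and the two nearest blocks on each side, each with weight 3. At each step, remove one block and examine it, revealing its label $W$ and all shortcuts touching it. Let $\xi$ be the number of these shortcuts not seen before. Any unexamined block at the other end of one of them is put in the queue with weight 3, or raised to that weight. If the examined block is not a barrier, its unexamined adjacent blocks are added with weight 1, unless they are already queued.

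Examining a block of weight 3 changes the total weight by at most $-3+2+3\xi$. A block of weight 1 has at most one unexamined adjacent block, and touches no previously seen shortcut. Examining it changes the total by at most $3\xi$, and by $-1$ if $W=1$ and $\xi=0$. In every case the change is at most $4\xi-W$.

Given the past, $W$ equals 1 with probability $9/256$ and is independent of $\xi$. The undetermined links are still independent, each conditioned not to be a shortcut touching an examined block. Each of the four links started in the current block is a new shortcut with probability at most $p$. Each of the at most $2N$ other links is a new shortcut into it with probability at most $2p/[N(1-p)]$. So $\xi$ is a sum of independent Bernoulli variables with total mean at most
\[
4p+\frac{4p}{1-p}<\nu=0.00801 .
\]
For $\theta>0$, the conditional mean of $e^{\theta(4\xi-W)}$ is then at most
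\[
\exp\Big[\nu\,(e^{4\theta}-1)-\tfrac9{256}\,(1-e^{-\theta})\Big].
\]
Since $4\nu<9/256$, this equals $e^{-\gamma_0}$ with $\gamma_0>0$ for a small fixed $\theta$. Let $D$ be the set of blocks examined before the queue empties. The initial weight is 15, so iterating and applying Markov's inequality gives
\begin{equation}\label{tail}
{\rm Prob}\big[\,|D|>s\,\big]\le e^{15\theta-\gamma_0s}.
\end{equation}

A block of $D$ that is linked to a block outside $D$ must be a barrier. It cannot be the block of $v$ or adjacent to it, because the blocks adjacent to those three were in the initial queue. It therefore contains neither $v$ nor a neighbor of $v$. Flipping $x_v(0)$ does not alter its states at times 0 and 1, and afterward these states are fixed by the signs. So the flip never affects a neuron outside $D$, and Eq.~(\ref{tail}) proves (a).

The cluster of $v$, if there is one, also lies in $D$. The number $R_s$ of neurons in clusters larger than $s$ thus has mean at most $CNe^{-\gamma s}$. A cluster of at most $s$ neurons is on its cycle by time $2^s+2$, and its period divides $L_s$. This proves (b).

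The larger clusters together have at most $2^{R_s}$ states, so $T\le L_s2^{R_s}$. Chebyshev's estimate gives $\ln L_s=O(2^s)$. Take $s=\lfloor\frac12\log_2N\rfloor$. Then $\ln L_s=O(\sqrt N)$, and $\langle R_s\rangle=O(N^{1-\gamma/(2\ln2)})$. Markov's inequality proves (c) for any $\delta<\min\{1/2,\ \gamma/(2\ln2)\}$. $\square$
\medskip

In conclusion, the period of the neural activity on small-world and scale-free networks is at least a stretched exponential of the size. The laws $\langle T\rangle\propto\sqrt N$ and $\langle T\rangle\propto N$ cannot persist for large networks, and the disappearance of short periods is gradual. Failing to detect a period is also not evidence of chaos. On the regular and weakly rewired ring, perturbations remain local, and all but an arbitrarily small fraction of the neurons share a period independent of $N$. For $p>0$, a few rare counters are nevertheless enough to make the exact period enormous.

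Several questions remain. Our exponent $c$ is very small, so Theorem 1 does not describe the sizes simulated in Ref.~\cite{Paula}, and the true exponent is unknown. The counter needs shortcuts, and at $p=0$ we have proved only the upper bound on the period. For $p>10^{-3}$ and for BA networks, we have not decided whether perturbations spread, or whether $\ln T$ grows linearly with $N$. It would also be interesting to treat one-way links, and neurons whose outgoing synapses all have the same sign.

\end{document}
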